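# Melting Steps and Self-Averaging in Heterogeneous DNA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The melting of a random DNA sequence is solved in the limit where opening a bubble requires crossing a large entropic barrier $\Gamma$. For chains of length $N\sim\Gamma^2$, the melting curve of a single sequence is proved to converge to a random staircase, with steps of a universal shape. The curve self-averages as soon as $N\gg\Gamma^2$, and its derivative loses its sequence-specific peaks at $N\sim\Gamma^3$. Both lengths are powers of the barrier, in contrast with the exponentially long crossover predicted earlier.

---

When identical DNA molecules are denatured, the fraction of bound base pairs falls in a series of steps. These appear in the differential melting curve as sharp peaks characteristic of the sequence [1]. Cule and Hwa [2] argued that random binding energies alone give a smooth curve, and that the steps require an entropic barrier, generated by the different stiffness of single and double strands [3]. Their evidence was a transfer-matrix calculation on a lattice model. They also estimated that the curve becomes independent of the sequence ("self-averages") only at lengths of order $\alpha^2$. Here $1/\alpha$ is the width of the homogeneous transition, and $\alpha$ is exponentially large in the barrier. Later rigorous work has concentrated on the critical point of the infinite chain, showing that the transition is at least of second order [4] and that disorder is marginally relevant [5]. Multi-step melting in models with loop entropy has been studied mainly numerically [6]. In this paper we prove multi-step melting for the lattice model of Ref. [2], find the limiting law of the melting curve, and determine the lengths at which the steps disappear. The exponential estimate turns out to be incorrect.

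In this model the separation of the $n$th base pair is an integer $y_n\ge0$, with $y_0=y_N=0$. An increment $\pm1$ has weight $p$, an increment $0$ has weight $1-2p$, and larger increments are forbidden. A positive backbone stiffness gives $0<p<1/3$. A site with $y_n=0$, called a contact, has weight $e^{\xi_n}$, where $\xi_n=h+\beta\omega_n$ and $\beta>0$. Sites on the barrier, $0<y_n<b$, have weight $e^{-U}$ with $U>0$, and those beyond it have weight 1. The $\omega_n$ are independent and identically distributed, with mean 0 and variance 1. They may be Gaussian or bounded, which includes the values $\pm1$ used in Ref. [2]. We melt the chain by lowering $h$ with the other parameters fixed, as in a change of solvent. Summing over the loops between contacts gives, for a chain clamped at $m$ and $n$,

$$Z_{m,n}=\sum_{M\ge1}\ \sum_{m=t_0<\dots<t_M=n}\ \prod_{i=1}^M K(t_i-t_{i-1})\,e^{\xi_{t_i}},\qquad Z_{m,m}=1, \tag{1}$$

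where $K(n)\le1$ is the weight of a loop of length $n$. We write $\langle\cdot\rangle$ for thermal averages and $E$ for averages over sequences. The letters $c,C$ denote positive constants, and integer parts are omitted.

For a large barrier one can write $K=K_0+R$, where $K_0$ is independent of a parameter $\Gamma\to\infty$ and

$$0\le R(n)\le e^{-c\Gamma}\ \ \text{for all }n,\qquad n^{-C}\le e^{\Gamma}R(n)\le C\ \ \text{for }n\ge C_0\Gamma . \tag{2}$$

A loop weighted by $R$ will be called a bubble. Our results cover three cases.

The first is a *wide* barrier, $b\to\infty$ at fixed $U$. Let $K_0$ be the kernel for $b=\infty$, and put $\Gamma=2\kappa b$, where $e^U=1-2p+2p\cosh\kappa$. Only loops reaching $b$ contribute to $R$, each with between $1-e^{-U}$ and 1 times its weight. Split such a loop at its first and last visits to $b$. Multiplying the step weights by $e^{-U+\kappa(y_{n+1}-y_n)}$ turns them into the probabilities of a walk with upward drift. Hence the ascents have total weight at most $Ce^{-\kappa b}$, and those of duration at most $Cb$ have weight at least $ce^{-\kappa b}$. The same holds for the descents. For each duration, the middle part has weight at most 1, and at least $cn^{-3/2}$ from paths staying in $y\ge b$. This proves (2).

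The second is a *high* barrier, $U\to\infty$ at fixed $b\ge2$. Here $K_0$ keeps only $n=1$, and $\Gamma=2(b-1)U$. Every other loop visits the barrier, and loops with $n\ge2b$ do so at least $2(b-1)$ times. Loops that cross it directly give the lower bound in (2). The third case is the Poland–Scheraga model [7] with small cooperativity: $K(1)=1$ and $K(n)=e^{-\Gamma}n^{-\gamma}$ for $n\ge2$, with any loop exponent $\gamma>1$.

Let $Z^0$ be the partition function without bubbles, $F_0(h)$ its growth rate, and $h_0$ the zero of $F_0$. For the wide barrier, $K_0(n)\sim{\rm const}\cdot e^{-Un}n^{-3/2}$. After removing the exponential factor, this is an ordinary pinning model, and at $h_0$ it is localized, with free energy $U>0$. We use the following properties of the localized phase, due to Giacomin and Toninelli [8]:

- $F_0$ is smooth near $h_0$. We put $\rho=F_0'(h_0)>0$.
- At $h_0$, the mean of $\log Z^0_{0,n}$ is bounded, and deviations from it exceed $t$ with probability at most $Ce^{-ct^2/n}$.
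- At $h_0$, $n^{-1/2}\log Z^0_{0,n}$ converges to a centered Gaussian of variance $s^2>0$.
- At $h_0$, the probability that two independent copies of the chain on $[0,n]$, with the same sequence, share no interior contact has sequence average at most $Ce^{-cn}$.

In the other two cases these facts are immediate, with $\rho=1$ and $s=\beta$. We define the scaled variables, the melting curve and its derivative by

$$\lambda=\frac{\Gamma^2}{s^2},\quad L=\frac N\lambda,\quad h=h_0+\frac{\Gamma x}{\rho\lambda},\quad \theta_N(x)=\frac{\langle M\rangle}{\rho N},\quad D_N=\theta_N'. \tag{3}$$

The limit is described by a Brownian motion with drift, $X_x(t)=B(t)+xt$. For a union $O\subset[0,L]$ of $\#O$ disjoint closed intervals, put

$$H_x(O)=\int_{[0,L]\setminus O}dX_x-\#O,\qquad \Phi_L(x)=\max_O H_x(O). \tag{4}$$

Let $\tau_w$ and $\tau'_w$ be independent copies of the exit time from $(0,1)$ of $X_x$ started at $w$, and define

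$$\nu_x=\Big(\frac{x}{\sinh x}\Big)^2\int_0^1{\rm Law}(\tau_w+\tau'_{1-w})\,dw,\qquad S_\ell(u)=\frac{\ell^2}{4\cosh^2(\ell u/2)}. \tag{5}$$

We prove three statements. In each, $\Gamma\to\infty$ and $x$ ranges over an arbitrary bounded interval.

**(I)** *Let $L$ tend to a finite positive limit, again called $L$. Then $\Phi_L'/L$ is a staircase with finitely many steps $x_k$, at each of which a single interval, of length $\ell_k$, melts. The sequences can be coupled with $B$ so that, almost surely, $\theta_N\to\Phi_L'/L$ between the steps. Moreover, there are points $x_k^\Gamma\to x_k$ such that, locally uniformly in $u$,*

$$\frac L\Gamma\,D_N\Big(x_k^\Gamma+\frac u\Gamma\Big)\to S_{\ell_k}(u). \tag{6}$$

*On the infinite line, the mean number of steps per unit length is $dx\,\nu_x(d\ell)$.*

**(II)** *If $L\to\infty$ at any rate, then, in probability and uniformly in $x$,*

$$\theta_N(x)\to\theta_\infty(x)=\frac12\Big(1+\coth x-\frac{x}{\sinh^2x}\Big). \tag{7}$$

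**(III)** *Let $L\to\infty$ with $\log N=o(\Gamma)$.*

*(a) If $L/\Gamma\to0$, then for every $\epsilon>0$ the measure of the set where $D_N>\epsilon$ tends to zero in probability. All the area under $D_N$ thus lies in narrow spikes.*

*(b) If $L/\Gamma\to\infty$, there is a non-random function $\bar D$ with $\int|D_N-\bar D|\,dx\to0$ in probability. As $\Gamma\to\infty$, $\bar D$ is uniformly integrable, so it cannot concentrate into spikes, and it converges weakly to $\theta_\infty'$.*

*(c) If $L/\Gamma\to r\in(0,\infty)$ and the disorder is Gaussian, then for each $x$, in the sense of finite-dimensional distributions in $u$,*

$$D_N\Big(x+\frac u\Gamma\Big)\to\frac1r\sum_kS_{\ell_k}(u-u_k), \tag{8}$$

*where $(u_k,\ell_k)$ is a Poisson process of intensity $r\,du\,\nu_x(d\ell)$.*

Several ingredients of this picture are known for the Ising description of DNA, which has no loop entropy. The mean melting curve, the domain size $\Gamma^2$, and the melting of whole domains go back to Refs. [9,10]. Problem (4) is the ground-state problem of the random-field Ising chain [11]. At zero mean field, Collin, Giacomin and Hu proved that it governs the Gibbs measure [12], and we borrow their use of two reflected walks. The function (7) also follows from the theory of truncated variation and taut strings [13]. At $x=0$, the measure $\nu_x$ corresponds to the density of two-level excitations computed by Monthus and Le Doussal [14], whose finding that a fraction $\sim1/\Gamma$ of the domains is thermally active suggests the scale $\Gamma^3$. What is new here is the proof, for models with loops and a barrier, of the limit of the entire single-sequence curve, of its step shape, of both thresholds, and of the Poisson law.

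We begin the proofs with the Brownian problem. Fix $A$ larger than all values of $|x|$ under discussion. In a maximizer of (4), $X_x$ falls by at least 1 across each bubble and rises by at least 1 between two bubbles; otherwise deleting or merging bubbles would increase $H_x$. By uniform continuity, the end points are at least some $\delta>0$ apart for all $|x|\le A$. Divide $[0,L]$ into dyadic intervals $I$ shorter than $\delta$, so that each holds at most one end point. Then $\Phi_L$ is the largest of finitely many expressions, each a sum of terms $\max_{t\in I}[\pm X_x(t)]$ and an affine function of $x$. These terms are piecewise linear in $x$, because the concave majorant of a Brownian path is polygonal, with finitely many slopes in any bounded set [15]. Hence $\Phi_L'$ is a staircase.

Almost surely, no $x$ has more than two maximizers. Since $H_x(O\cup O')+H_x(O\cap O')=H_x(O)+H_x(O')$, unions and intersections of maximizers are maximizers. Three maximizers would therefore yield a chain $O_1\subsetneq O_2\subsetneq O_3$. Choose a rational interval $I\subset O_2\setminus O_1$ and add a drift $z$ on $I$. The maximum becomes a convex function of $(x,z)$ with three non-collinear subgradients at $(x,0)$. A convex function on the plane has only countably many such points, so for each path and each $I$ only countably many $z$ are exceptional. By Fubini's theorem and the Cameron–Martin theorem, $z=0$ is almost surely not one of them. The same reasoning shows that a given $x$ is almost surely not a step.

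Thus the maximizer is unique between steps, and at a step there are exactly two, one containing the other. They differ by a single interval, since otherwise switching just one component would produce a third.

To count the steps, let $W_-(t)$ be the best value of (4) to the left of $t$ when $t$ is bound, minus the best value when $t$ lies in a bubble. A bubble can be opened at cost 1 and closed at no cost, so $W_-$ is $X_x$ reflected at 0 and 1. Define $W_+$ likewise from the right. A rise of $X_{-A}$ by 1 erases the memory of the initial value. Hence $W_\pm$, and the maximizers near any point, stabilize as the interval grows to the whole line. At the origin, $W_\pm$ are then independent, with stationary density

$$\pi_x(w)=\frac{2xe^{2xw}}{e^{2x}-1}.$$

Both sides charge for a bubble through the origin, so the origin is bound when $g(x)=W_-+W_+-1$ is positive. Integration gives ${\rm Prob}(g>0)=\theta_\infty(x)$, and therefore $E\Phi_L'/L\to\theta_\infty$.

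Let $a_\pm$ be the distances from the origin to the nearest points, on the two sides, where $W_\pm$ touch $\{0,1\}$. The best configurations with the origin bound and unbound differ exactly on $(-a_-,a_+)$, so $g'=a_-+a_+$ almost everywhere. At the zero $\zeta$ of $g$, these configurations are the two maximizers. Each is unique under its constraint, so $g'(x)$ tends to the length $\ell$ of the melting domain as $x\to\zeta$. For bounded continuous $\psi$ with compact support in $x$, a change of variables and bounded convergence give the Kac–Rice formula

$$E\,\psi(\zeta,\ell)=\lim_{\epsilon\to0}\frac1{2\epsilon}\int dx\ E\big[\psi(x,a_-+a_+)\,(a_-+a_+);\ |g(x)|<\epsilon\big].$$

Stationary reflected Brownian motion is reversible. Given $W_\pm=w$, the distance $a_\pm$ therefore has the law of $\tau_w$. Since $\pi_x(w)\pi_x(1-w)=(x/\sinh x)^2$, the right side equals $\int dx\int\psi\,\ell\,\nu_x(d\ell)$. The factor $\ell$ is the bias of sampling the domain that covers the origin. Removing it gives the intensity stated in (I). It also follows that $\int\ell\,\nu_x(d\ell)=\theta_\infty'(x)$.

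We now pass to the chain, assuming for the moment $\Gamma\le N=e^{o(\Gamma)}$. With probability tending to one, all $|\omega_n|\le\log N$, and $|\log Z^0_{m,n}|=o(\Gamma)$ whenever $n-m\le C_0\Gamma$. This follows from the Gaussian tail bound and a union bound, and we work on this event. Inserting a contact into a $K_0$-loop then changes its weight by at most a factor $N^C$, so

$$\log Z^0_{l,n}=\log Z^0_{l,m}+\log Z^0_{m,n}+O(\log N). \tag{9}$$

We also have

$$Z_{m,n}\ge e^{-\Gamma-o(\Gamma)},\qquad {\rm Prob}(\text{bubble from }m\text{ to }n)\le\frac{R(n-m)e^{\xi_n}}{Z_{m,n}}. \tag{10}$$

The first bound uses one bubble if $n-m\ge C_0\Gamma$, and none otherwise. The second compares the bubble with all configurations having contacts at $m$ and $n$.

For bounded $L$, put $X^\Gamma_x(t)=\Gamma^{-1}\log Z^0_{0,\lambda t}$. By (9), its increments are independent up to $o(1)$. The central limit theorem identifies the limit of $X_0^\Gamma$ as $B$, and the tail bound gives tightness by Kolmogorov's criterion on a grid of spacing $\Gamma$. Convexity in $h$ and the differentiability of $F_0$ give $n^{-1}\partial_h\log Z^0_{0,n}\to\rho$ as $n\to\infty$ and $h\to h_0$. Thus $X^\Gamma_x\to X_x$ uniformly in $t$ and $x$. We choose a Skorokhod coupling in which this convergence is almost sure.

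Take $\delta$ so that $X_x$ varies by less than $c/4$ on intervals of length $\delta$, with $c$ as in (2). By (9), (10) and a union bound, the probability of any bubble shorter than $\delta\lambda$ is exponentially small in $\Gamma$. There are only polynomially many remaining bubble sets $O$, each with at most $L/\delta$ bubbles. By (2) and (9), each has weight $\exp\Gamma[H_x(O)+o(1)]$. Therefore $\Gamma^{-1}\log Z_{0,N}\to\Phi_L(x)$, and along any sequence $x^\Gamma\to x$ the bubble set concentrates near the maximizers at $x$. Given $O$, the same estimate at $x\pm1$ yields

$$\big\langle e^{\pm\Gamma M/\rho\lambda}\,\big|\,O\big\rangle=\exp\Gamma\big[\pm(L-|O|)+o(1)\big].$$

By Chernoff's bound, $M/\rho\lambda$ concentrates at $L-|O|$. This proves convergence between the steps.

At a step, choose $x_k^\Gamma$ where $\theta_N$ takes the middle value of the jump. There the bounded variable $M/\rho\lambda$ converges in law to an equal mixture of two values, $\ell_k$ apart. A shift of $x$ by $u/\Gamma$ tilts this law by $e^{uM/\rho\lambda}$, and the variance of the tilted mixture is $S_{\ell_k}(u)$. In terms of $v={\rm Var}(M)/(\rho\lambda)^2$, where the variance is thermal, we have

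$$D_N=\frac\Gamma L\,v,\qquad \Gamma\int_{-\infty}^\infty v\,dx\le\frac L\rho . \tag{11}$$

The first relation gives (6) and completes the proof of (I).

For (II), let $N$ be arbitrary and divide the chain into blocks of scaled length close to a fixed $L_0$. Clamping the blocks gives a lower bound on $Z_{0,N}$. Since $K\le1$, an upper bound is the product over blocks of

$$\hat Z=1+\sum_{m\le n}e^{\xi_m}Z_{m,n},$$

where $m$ and $n$ are the first and last contacts in the block. Each missing end of a block can be bridged by a bubble or, if shorter than $C_0\Gamma$, by consecutive contacts. Hence $E\log\hat Z$ exceeds the clamped value by at most $C\Gamma$ for large $\Gamma$, with $C$ independent of $L_0$.

Changing one $\omega_n$ changes $\log Z$ by at most $\beta$ times as much. By the Efron–Stein inequality, the sequence-to-sequence variance of $\log Z$ is thus at most $\beta^2$ times the length. For a single block, this upgrades the convergence in law to convergence of the mean. For the whole chain, it shows that $(\Gamma L)^{-1}\log Z_{0,N}$ has variance $O(1/L)$. Letting $L_0\to\infty$, we conclude that this quantity converges in probability to $\lim E\Phi_{L_0}/L_0$, whose derivative is $\theta_\infty$. It is convex in $x$ with derivative $\theta_N$, and (II) follows.

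The derivative $D_N$ is more delicate, because changing a domain's free energy by order one moves its peak by a full width. We need to cut the chain into independent pieces with a much smaller error. Divide it into cells of length $\lambda$, and call a cell *steep* if, for all $m<n$ in it,

$$\log Z^0_{m,n}(h_0)\ge\Gamma\Big[\Big(10+\frac A\rho\Big)\frac{n-m}\lambda-\eta\Big].$$

The auxiliary thresholds $\eta$ are independent and uniform on $[1/8,1/4]$, one for each cell. The probability of steepness has a positive limit. Since $0\le\partial_h\log Z^0_{m,n}\le n-m$, the inequality holds for all $|x|\le A$ with 10 in place of $10+A/\rho$. Group the cells into consecutive pairs, and place a *cut* at the center of each pair of steep cells. The pieces between cuts are independent and identically distributed. Their length $J$, counted in cells, has exponential tails uniformly in $\Gamma$.

Consider a bubble that comes within $\Gamma$ of a cut $m$. If it is shorter than $C_0\Gamma$, (10) bounds its probability by $e^{-c\Gamma+o(\Gamma)}$. Otherwise, let $k$ of its ends lie outside the steep pair, and let $d\lambda$ be its length inside the pair. The denominator in (10) is then at least $\exp\Gamma[10d-\frac12-k-o(1)]$, and $d\ge1-o(1)$ if $k\ge1$. The probability is at most $e^{-\Gamma/2+o(\Gamma)}$ in all cases. So, up to an exponentially small probability, the window $[m-\Gamma,m+\Gamma]$ lies in a bubble-free stretch.

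Let $q_m$ be the probability of a contact at $m$ for the bubble-free chain clamped at the ends of this window. By (9), $q_m\ge N^{-C}$. Following Ref. [8], compare this chain with an independent copy clamped at the ends of the longer stretch. If the two share a contact on each side of $m$, exchanging the parts between the outermost shared contacts preserves the weights. The two contact probabilities at $m$ therefore differ by at most the probability that one half-window has no shared contact.

Clamping both copies at the ends of that half-window costs a factor $N^C$, and replacing $h$ by $h_0$ there costs a bounded factor. The two-copy bound and Markov's inequality then make the difference $O(e^{-c\Gamma})$. This holds for all cuts and all $|x|\le A$, with probability tending to one. A contact factorizes (1) exactly, so applying the result at successive cuts gives

$$\log Z_{0,N}=\sum_{\rm pieces}\log Z_{\rm piece}-\sum_{\rm cuts}\log q_m+O(e^{-c\Gamma}). \tag{12}$$

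The third $h$-derivative of the remainder is $O(N^4)$, being a sum of cumulants of contact numbers. A second difference with spacing $e^{-c\Gamma/3}$ then shows that its second derivative is exponentially small. Also, $\partial_h^2\log q_m$ is a difference of two variances of size $O(\Gamma^2)$. Hence, uniformly in $x$,

$$D_N(x)=\frac\Gamma L\sum_iv_i(x)+O(1/\Gamma), \tag{13}$$

where $v_i$ is the variance in (11) for the $i$th clamped piece. There are $(1+o(1))L/EJ$ pieces. By (11), the two end pieces and any $o(L)$ surplus pieces contribute $o(1)$ to $\int D_N\,dx$.

It remains to study one piece. Let $G$ be a continuous function of finitely many values $v(x+u_i/\Gamma)$, with $0\le G\le C\sum_iv(x+u_i/\Gamma)$. We claim that, weakly in $x$,

$$\Lambda_\Gamma(x)\equiv\frac{\Gamma\,EG}{EJ}\ \longrightarrow\ \Lambda(x)=\int\nu_x(d\ell)\int du\ G[S_\ell(u+\cdot)]. \tag{14}$$

The law of a piece with $J=j$ is the original law of the sequence on $j$ cells, multiplied by a weight $\chi_j\le1$. This weight is the probability, over the thresholds, of the required pattern of steep cells, and it converges along with $X^\Gamma$. By (I), the peaks (6) carry asymptotically all the area of $\Gamma v$. For a test function $\psi$, it follows that

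$$\Gamma\int\psi\,G\,dx\to\sum_k\psi(x_k)\int G[S_{\ell_k}(u+\cdot)]\,du.$$

The left side is at most $Cj$ by (11), so we may take expectations and sum over $j$. In the Brownian problem no optimal bubble covers a cut, by the estimate used above. The steps on the line are therefore exactly those of the pieces, and the renewal–reward theorem gives (14).

For (a), take $G=\min(v,\epsilon)$. By (11), the set of $x$ where some piece has $v>\epsilon$ has mean measure $O(L/\epsilon\Gamma)$, which tends to zero. Outside this set, each $v_i$ in (13) can be replaced by $\min(v_i,\epsilon)$. The mean area of the resulting sum is asymptotically at most $C\int\Lambda\,dx$, and this vanishes as $\epsilon\to0$.

For (b), take $G=v$ and $\bar D=\Lambda_\Gamma$, so that $\Lambda=\theta_\infty'$. Since $v\le(J/\rho)^2$, Eq. (11) gives $\int Ev^2dx=O(1/\Gamma)$. By independence, the normalized sum of $L/EJ$ pieces has integrated variance $O(\Gamma/L)$, which tends to zero.

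To prove uniform integrability, let $\mathbf 1_n$ indicate a contact at $n$. The FKG inequality [16] gives ${\rm Cov}(\mathbf 1_n,M)\ge0$. Its hypothesis holds for the lattice model because the step weights are log-concave, and for the Poland–Scheraga model because $K$ is log-convex. Resampling $\omega_n$ changes $\xi_n$ by some $\Delta$, and changes $\langle M\rangle$ by

$${\rm Cov}(\mathbf 1_n,M)\,\frac{e^\Delta-1}{1+(e^\Delta-1)\langle\mathbf 1_n\rangle}.$$

Multiplying by $\Delta$ and averaging, we find

$$2\beta\,E[\omega_n\langle M\rangle]\ge E\big[{\rm Cov}(\mathbf 1_n,M)\,|\Delta|(1-e^{-|\Delta|})\big]\ge c\,E\,{\rm Cov}(\mathbf 1_n,M).$$

Summing over $j$ cells and using the Cauchy–Schwarz inequality gives $E\,{\rm Var}(M)\le C(j\lambda)^{3/2}$. Thus pieces of length $j$ contribute at most $Cj^{3/2}$ to $\bar D$ at every $x$. By (11), those with $j>j_0$ contribute an area that tends to zero with $1/j_0$, uniformly in $\Gamma$. This completes (b).

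For (c) we need (14) at each individual $x$. On $j$ cells, split the Gaussian sequence into its empirical mean and an independent remainder $\tilde\omega$. The mean acts as a shift $z$ of $x$, with a Gaussian density $\varphi_j$ of variance $\beta^2\rho^2/(s^2j)$. The contribution of $J=j$ to $\Gamma EG$ is

$$E\int\Gamma\,G(\tilde\omega;x')\ \chi_j(\tilde\omega;x'-x)\,\varphi_j(x'-x)\,dx'.$$

Because the thresholds are uniform, $\chi_j$ is Lipschitz in $z$ with constant $Cj$. The measure $\Gamma G\,dx'$ has mass at most $Cj$. The displayed function of $x$ is therefore Lipschitz with constant $Cj^3$, and its integral is at most $Cj\,{\rm Prob}(J=j)$. Together these bound its supremum by $Cj^2{\rm Prob}(J=j)^{1/2}$, which is summable. So $\Lambda_\Gamma$ is equicontinuous, and (14) holds pointwise.

Now take $G=1-\exp[-r^{-1}\sum_ic_iv(x+u_i/\Gamma)]$ with $c_i\ge0$. The end pieces are negligible by (I), since $x$ is almost surely not a step. Because $v\ge0$, the sum in (13) lies, with high probability, between the sums over $(1\pm\epsilon)L/EJ$ independent pieces. Thus

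$$E\exp\Big[-\sum_ic_iD_N(x+u_i/\Gamma)\Big]=(1-EG)^{L/EJ}+o(1)\to e^{-r\Lambda(x)}.$$

This is the Laplace transform of the right side of (8), which proves (c).

These results give explicit numbers. The total density of steps is $\int(x/\sinh x)^2dx=\pi^2/3$, so the mean melting domain contains $3\Gamma^2/\pi^2s^2$ base pairs. At the midpoint $x=0$, Eq. (5) gives

$$\int e^{-k^2\ell/2}\,\nu_0(d\ell)=\frac{1+k^{-1}\sinh k}{1+\cosh k},$$

so the first and third moments of $\nu_0$ are $1/3$ and $17/105$. Since $\int S_\ell^2\,du=\ell^3/6$, the limit in (8) has relative variance

$$\frac{17}{70\,r}\simeq\frac{17}{70}\,\frac{\Gamma^3}{s^2N}.$$

We can also see why the estimate $\alpha^2$ fails. It compares the sequence-dependent shift of the melting point with the width $1/\alpha$ of the *homogeneous* transition. Disorder, however, spreads the transition over a range $1/\Gamma$ in $h$, and even a single step has width $1/\Gamma^2$. The exponentially small width plays no role in either threshold. Moreover, $\theta_\infty(x)>0$ for every $x$, so the visible melting takes place within the bound phase. Exponentially long scales may still govern the true critical point, which lies outside this window and is not addressed here.

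In conclusion, a large entropic barrier produces multi-step melting for any bounded or Gaussian random binding energies, and the limiting staircase depends on the microscopic model only through $h_0$, $\rho$ and $s$. The steps are macroscopic for $N\sim\Gamma^2$. They survive as spikes in the differential curve for $\Gamma^2\ll N\ll\Gamma^3$, and average out beyond $\Gamma^3$. The Poisson law at the second threshold has been proved only for Gaussian disorder. Extending it to two-valued energies, and extending the analysis to the continuous-displacement model of Ref. [3], remain open.

---

[1] R. M. Wartell and A. S. Benight, Phys. Rep. **126**, 67 (1985).

[2] D. Cule and T. Hwa, Phys. Rev. Lett. **79**, 2375 (1997); cond-mat/9701117.

[3] T. Dauxois, M. Peyrard and A. R. Bishop, Phys. Rev. E **47**, R44 (1993).

[4] G. Giacomin and F. L. Toninelli, Commun. Math. Phys. **266**, 1 (2006).

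[5] G. Giacomin, H. Lacoin and F. L. Toninelli, Commun. Pure Appl. Math. **63**, 233 (2010); Q. Berger and H. Lacoin, J. Inst. Math. Jussieu **17**, 305 (2018).

[6] B. Coluzzi, cond-mat/0504080; S. Buyukdagli and M. Joyeux, arXiv:0801.2837.

[7] D. Poland and H. A. Scheraga, J. Chem. Phys. **45**, 1456 (1966).

[8] G. Giacomin and F. L. Toninelli, ALEA **1**, 149 (2006); math/0510047. We use their theorems on smoothness, finite-size corrections and Gaussian fluctuations of the free energy, and the two-copy lemma behind their theorem on the decay of correlations. The tail bound is the concentration inequality for convex Lipschitz functions of bounded or Gaussian variables.

[9] A. A. Vedenov, A. M. Dykhne and M. D. Frank-Kamenetskii, Sov. Phys. Usp. **14**, 715 (1972); I. M. Lifshitz, Sov. Phys. JETP **38**, 545 (1974).

[10] M. D. Frank-Kamenetskii and A. V. Vologodskii, Nature **269**, 729 (1977); M. Ya. Azbel, Phys. Rev. A **20**, 1671 (1979).

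[11] D. S. Fisher, P. Le Doussal and C. Monthus, Phys. Rev. E **64**, 066107 (2001).

[12] O. Collin, G. Giacomin and Y. Hu, arXiv:2305.12413 and arXiv:2401.03927.

[13] R. M. Łochowski and P. Miłoś, Stoch. Proc. Appl. **123**, 446 (2013); M. Lifshits and A. Podchishchailov, arXiv:2411.04690.

[14] C. Monthus and P. Le Doussal, Eur. Phys. J. B **41**, 535 (2004). For the relation to equilibrium avalanches, see C. Monthus and T. Garel, arXiv:1106.1742.

[15] P. Groeneboom, Ann. Probab. **11**, 1016 (1983); J. Pitman and N. Ross, Probab. Theory Relat. Fields **153**, 771 (2012).

[16] C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).
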